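# Stochastic Games with Information Lag Need Not Have a Limit Value

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study finite zero-sum stochastic games in which the players learn the state and each other's actions after a fixed delay. Without delay, the discounted and finite-horizon values converge, by the theorem of Bewley and Kohlberg. We show that this fails as soon as one player is one stage late, even if the other is fully informed and the transitions are deterministic. The values can oscillate over almost the whole range of payoffs. If actions are public and only the state is delayed, then every game has a limit value exactly when the two delays differ by at most one. For each information pattern under which convergence can fail, no algorithm approximates the limit, even on games where it exists.

**AMS:** 91A15, 91A27, 03D35.

## 1 Introduction

Consider a zero-sum stochastic game with finite sets of states and actions and a known initial state $\omega_1$. At stage $t$, in state $\omega_t$, the players simultaneously choose $a_t\in A$ and $b_t\in B$. Player 2 pays $g_t=g(\omega_t,a_t,b_t)\in[0,1]$ to Player 1, and the next state is drawn from a law depending on $(\omega_t,a_t,b_t)$. The discounted and finite-horizon values are

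$$
v_\lambda=\operatorname{val}\,\mathbb E\sum_{t\ge1}\lambda(1-\lambda)^{t-1}g_t,\qquad v_n=\operatorname{val}\,\mathbb E\,\frac1n\sum_{t=1}^n g_t .
$$

Suppose both players observe the history $h_t=(\omega_1,a_1,b_1,\dots,\omega_t)$. Then $v_\lambda$ and $v_n$ have a common limit as $\lambda\to0$ and $n\to\infty$, called the limit value (Bewley and Kohlberg [3]). Each player also has nearly optimal strategies that work for all long horizons at once, that is, the uniform value exists (Mertens and Neyman [13]).

Suppose now that observations take time to arrive. Fix integers $d_1,d_2\ge0$. We consider two information patterns, in which time indices below $1$ are read as $1$.

- **Full lags $(d_1,d_2)$.** At stage $t$, Player $\nu$ knows his own past actions and $h_{t-d_\nu}$.
- **State lags $(d_1,d_2)$.** At stage $t$, Player $\nu$ knows all past actions and $\omega_1,\dots,\omega_{t-d_\nu}$.

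Does the limit value still exist? This is Mertens' conjecture [12] on repeated games with signals, in the case where nothing stays hidden for more than a bounded number of stages. The state variable for dynamic programming is now the conditional law of the moves that have not yet been reported. It ranges over a continuum, so the algebraic proof of [3] does not apply. The known counterexamples to the general conjecture do not apply either, because they keep the state hidden for unbounded periods. To our knowledge the question has remained undecided.

We answer it for both patterns and all lags. Call a pattern *singular* if it has full lags $(d_1,d_2)\ne(0,0)$, or state lags with $|d_1-d_2|\ge2$. For every singular pattern and every $\eta>0$ we construct a game with

$$
\liminf_{\lambda\to0}v_\lambda\le\eta,\qquad \limsup_{\lambda\to0}v_\lambda\ge1-\eta,
$$

and likewise for $v_n$ (Theorem 4.2). For the same patterns we prove that the limit value cannot be approximated by an algorithm, even when it exists (Theorem 4.3). Under every other pattern, all games have a limit value.

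The idea is that the law of a hidden move can serve as a memory, although the move itself is revealed one stage later. One player repeatedly draws a secret ticket. His opponent may bet on two consecutive tickets, and these bets force the probability of a winning ticket to decrease from round to round. The rate of decrease is a ratio of continuation values and depends on $\lambda$. The resulting exit problem has a value of order

$$
\min_{k\ge1}\ \max\big\{\lambda^{k/(2k+2)},\ K^{k-1}\sqrt\lambda\big\},
$$

where $K$ is a large constant. The best $k$ is of order $\sqrt{\log(1/\lambda)}$. Since $k$ is an integer, the value carries an oscillating factor, and we play two such problems against each other.

Section 2 constructs and estimates the exit problem. Section 3 builds two games with a one-stage lag, and Section 4 extends them to all singular patterns. The remaining patterns are treated in Appendix A.

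### 1.1 Comparison with Related Games and Methods

Games with information lag go back to Isaacs' problem of aiming and evasion [8]. Scarf and Shapley [16] derived functional equations for them, with probability distributions over the unreported moves as variables. Delayed sharing patterns in control go back to Witsenhausen [21], and games under delayed control are studied in reactive synthesis [7].

The closest positive results are those of Levy [10] and Shmaya [18]. Levy shows that the undiscounted value of a finite stochastic game survives slowly growing delays in observing the opponent's *actions*, the state being observed. Shmaya proves determinacy for Borel winning sets when all moves are eventually observed. That theorem concerns one payoff function at a time and does not compare different horizons.

Ziliotto [22] disproved Mertens' conjecture with a game in which a belief decays geometrically during a run of coin tosses. Vigeral [20] gave an example with compact action sets and no limit value. Sorin and Vigeral [19] explained both examples as a coupling of two exit problems. We use their coupling in Lemma 2.2, and we use Ziliotto's trade-off between waiting for a long run and risking absorption. With a bounded lag, the transition probabilities alone cannot carry a belief along the run. The new ingredient is a system of bets that makes a player carry it himself.

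Without delay, the limit value can be approximated in polynomial time [1]. With a permanently hidden state, approximation is undecidable [11], although it becomes decidable under a Doeblin condition [5]. The reduction in [11] uses probabilistic automata, whose state is never revealed. We use max-plus automata instead, through a theorem of Daviaud, Guillon and Merlet [6] that refines one of Krob [9].

## 2 The Exit Problem

Throughout, $\beta=1-\lambda$ and $s=\sqrt\lambda$. All games have finitely many states, actions and signals, and perfect recall. Their discounted and finite-horizon versions therefore have values and optimal behavior strategies [14, Chapter IV].

### 2.1 Labelled games and modules

A *labelled game* has full lags $(0,1)$, except that each state carries a label and Player 2 also sees the label of the current state. Action sets may depend on the label; this is reduced to fixed action sets by duplicating actions. Labels will be removed in Section 4. A state is *visible* if no other state has the same label.

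At a visible state, a player can start a strategy afresh, with new randomization. Earlier observations then serve his opponent only as private randomization. Hence a strategy that guarantees a payoff from a visible state guarantees it conditionally on any past. We use this fact whenever we combine games.

A *module* is a labelled game with a visible state called the *exit* and an initial lottery over visible states, possibly including the exit. All its probabilities are rational. Let $\tau\in\{0,1,\dots,\infty\}$ be the number of stages played before the exit is reached. One player, the *holder*, maximizes $1-\mathbb E\beta^\tau$, where $\beta^\infty=0$. The other, the *inspector*, minimizes it. A *trap* is a visible absorbing state other than the exit.

A function $w$ on $(0,1)$ is *realizable* if, for each $\nu\in\{1,2\}$, some module held by Player $\nu$ has value $w(\lambda)$ for every $\lambda$. Modules used inside a larger game are always separate copies with their own labels.

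**Lemma 2.1.** *The functions $0$ and $\sqrt\lambda$ are realizable. If $w,w'$ are realizable and $\rho\in[0,1]$ is rational, then so are $\rho w$ and $\lambda+\beta\min(w,w')$.*

**Proof.** For $0$, start at the exit. For $\rho w$, start at the exit with probability $1-\rho$. For the minimum, add a first stage in which the inspector chooses between the two modules.

For $\sqrt\lambda$ we use a classical type of example (see [4]). In one visible state, both players choose $0$ or $1$. The pair $(0,0)$ repeats the state, $(1,1)$ leads to a trap, and the other pairs lead to the exit. Shapley's stationary strategies [17] are available to both players, so the value solves

$$
w=\lambda+\beta\operatorname{val}\begin{pmatrix}w&0\\0&1\end{pmatrix}=\lambda+\frac{\beta w}{1+w}.
$$

This gives $w^2=\lambda$. ∎

**Lemma 2.2.** *If $w_1,w_2$ are realizable, there is a labelled game, with payoffs in $\{0,1\}$ depending only on the state, such that*

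$$
v_\lambda=\frac{\beta w_1}{2\lambda+\beta(w_1+w_2)}. \tag{2.1}
$$

**Proof.** Start at a visible state with payoff $0$. From it, with probability $1/2$ for each $\nu$, enter a module of value $w_\nu$ held by Player $\nu$. Both exits are identified with the starting state. The payoff is $1$ in the first module and $0$ in the second.

The right side of (2.1) is the solution $v\in[0,1]$ of

$$
v=\tfrac\beta2\big[w_1+(1-w_1)v\big]+\tfrac\beta2(1-w_2)v .
$$

Suppose a player acts optimally in every module that is entered. By this equation, he guarantees $v$ over one excursion from the starting state, when the return is valued at $v$. Iterating over excursions shows that he guarantees $v$ in the whole game. ∎

### 2.2 The inspection module

Fix a set $Q$ with $N\ge1$ elements, a finite alphabet $\Sigma$, a rational $\varepsilon\in(0,1/2]$, and realizable functions $r(q,\sigma,q')$ for $q,q'\in Q$ and $\sigma\in\Sigma$. The sets $Q$, $\Sigma$, $\{0\}$ and $\{\mathrm{quit}\}$ are disjoint.

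The module starts at a visible state $o$. Each visit to $o$ begins a *trial*, made of rounds $n=0,1,\dots$ of one stage each. Round $n$ involves a *ticket* $i_n\in Q\cup\{0\}$ chosen by the holder and a *call* $c_n$ chosen by the inspector. The call $c_0$ is a letter, and round $0$ is always followed by round $1$. For $n\ge1$ there are three kinds of calls.

1. **$c_n\in\Sigma$.** With probability $\varepsilon$ the trial proceeds to round $n+1$. Otherwise the play returns to $o$.
2. **$c_n=q\in Q$.** A fair coin is tossed.
   - On heads, the play goes to the exit if $i_n=q$, and returns to $o$ otherwise.
   - On tails, it returns to $o$ if $i_{n-1}=0$. Otherwise it enters a *reward module* of value $r(i_{n-1},c_{n-1},q)$, which has the same holder and whose exit is identified with $o$.
3. **$c_n=\mathrm{quit}$.** The play goes to the exit if $i_n=0$, and to a trap otherwise.

We require the following information structure.

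> **(I)** The holder chooses $i_n$ knowing his earlier tickets and $c_0,\dots,c_{n-1}$. The inspector chooses $c_n$ knowing his earlier calls and $i_0,\dots,i_{n-2}$.

It can be realized with either player as holder.

- *Player 1 holds.* The state in round $n\ge1$ is $(c_{n-1},i_{n-1})$, with label $c_{n-1}$. Both $i_n$ and $c_n$ are chosen in round $n$. The lag hides $i_{n-1}$ from Player 2.
- *Player 2 holds.* Player 1 chooses $c_0$ and $c_1$ in round $0$, and $c_{n+1}$ in round $n\ge1$. A call is discarded if its round does not take place. The state in round $n\ge1$ is $(c_{n-1},i_{n-1},c_n)$, with label $c_{n-1}$. Player 1 chooses $c_n$ before seeing $i_{n-1}$, and the lag hides $c_n$ from Player 2 in round $n$.

We now reduce the module to a single trial. Fix $\lambda$ and $y>0$. Let $T$ be the number of stages of the trial, and put

$$
G=\begin{cases}0&\text{if the trial ends by a return to }o,\\ r&\text{if it ends by entering a reward module of value }r,\\ 1&\text{if it ends in the trap},\\ -y&\text{if it ends at the exit}.\end{cases}
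$$

Let $\psi(y)$ be the value of the game with information (I) in which the holder maximizes the expectation of

$$
U=1-\beta^T+\beta^TG .
$$

Round $n\ge1$ is reached with probability at most $\varepsilon^{n-1}$. Thus $\mathbb EU$ is continuous on the compact sets of pure strategies, and the value and optimal mixed strategies exist. The function $\psi$ does not depend on which player is the holder.

**Lemma 2.3.** *Let $w$ be the value of the inspection module. If $\psi(y)\ge0$, then $w\ge y/(1+y)$. If $\psi(y)\le0$, then $w\le y/(1+y)$. In particular, $w$ is realizable.*

**Proof.** Let $T_0=0$, and let $T_j$ be the number of stages elapsed at the $j$-th arrival in $\{o,\text{exit}\}$, or $\infty$ if there is none. Put $Z_j=\beta^{T_j}$ for an arrival at $o$, $Z_j=(1+y)\beta^{T_j}$ for an arrival at the exit, and $Z_j=0$ if $T_j=\infty$. The sequence is frozen once the exit is reached. It is bounded and converges to $(1+y)\beta^\tau$.

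Suppose $\psi(y)\ge0$, and let the holder act optimally in every trial and every reward module. Since $1-U=\beta^T(1-G)$, the sequence $(Z_j)$ is a supermartingale. Hence $(1+y)\mathbb E\beta^\tau\le1$, which is the first claim. If $\psi(y)\le0$, the inspector makes $(Z_j)$ a submartingale in the same way.

Finally, for each $y>0$ one of these two bounds holds for both choices of the holder. No number in $(0,1)$ can therefore lie strictly between the two values, and they coincide. ∎

### 2.3 The two strategies

Let $\bar r$ be the largest of the numbers $r(q,\sigma,q')$ at the given $\lambda$. Define

$$
P(\sigma_1\cdots\sigma_k)=\max_{q_0,\dots,q_k\in Q}\ \prod_{n=1}^k r(q_{n-1},\sigma_n,q_n),\qquad P_k=\min_{\sigma_1,\dots,\sigma_k\in\Sigma}P(\sigma_1\cdots\sigma_k).
$$

**Theorem 2.4.** *Let $w$ be the value of the inspection module, $k\ge1$ an integer, and $0<y\le1$.*

*(i) If $\bar r\le y$, $Ny^{k+1}\le P_k$ and $\varepsilon^ky^2\le\lambda$, then $w\ge y/2$.*

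*(ii) If $N\bar r\le y$, $y^{k+1}\ge4N^kP_k$, $\varepsilon^{k-1}y^2\ge108N\lambda$ and $(k+1)\lambda\le1/2$, then $w\le y$.*

**Proof.** By Lemma 2.3, it suffices to prove $\psi(y)\ge0$ in (i) and $\psi(y)\le0$ in (ii).

*Step 1. The holder's strategy.* Write $\sigma_n=c_{n-1}$. Set $x_0(q)=1/N$ and

$$
x_n(q')=\frac1y\max_{q\in Q}x_{n-1}(q)\,r(q,\sigma_n,q'),\qquad 1\le n\le k .
$$

Since $\bar r\le y$, we have $x_n(q)\le1/N$. Extend $\sigma_1\cdots\sigma_n$ arbitrarily to a word of length $k$. This gives $P_k\le P(\sigma_1\cdots\sigma_n)\,y^{k-n}$, and hence

$$
\max_qx_n(q)=\frac{P(\sigma_1\cdots\sigma_n)}{Ny^n}\ge\frac{P_k}{Ny^k}\ge y .
$$

For $n>k$, let $x_n$ equal $y$ at one fixed element of $Q$ and $0$ elsewhere. In round $n$, using fresh randomization, the holder draws ticket $q$ with probability $x_n(q)$ and ticket $0$ with the remaining probability. This is allowed by (I).

Fix a pure strategy of the inspector. Condition on reaching round $n\ge1$ and on $i_0,\dots,i_{n-2}$. By (I), this determines $c_0,\dots,c_n$, while $i_{n-1}$ and $i_n$ still have the laws given by $x_{n-1}$ and $x_n$.

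If $c_n=\mathrm{quit}$, the conditional mean of $G$ is $X-y(1-X)$, where $X=\sum_qx_n(q)\ge y$. This is nonnegative. If $c_n=q'\in Q$, the conditional mean is

$$
\tfrac12\Big(\sum_qx_{n-1}(q)\,r(q,\sigma_n,q')-y\,x_n(q')\Big).
$$

This is nonnegative for $n\le k$, and at least $-y^2/2$ for $n>k$. In both cases $T=n+1$. A trial that ends after a letter has $G=0$.

Round $k+1$ is reached with probability at most $\varepsilon^k$, and $1-\beta^T\ge\lambda$. Therefore

$$
\mathbb EU\ge\lambda-\varepsilon^ky^2/2\ge0 .
$$

*Step 2. The inspector's strategy.* Choose a word $\sigma_1\cdots\sigma_k$ attaining $P_k$. For $1\le n\le k$ and $q\in Q$, *plan $(n,q)$* makes the calls $\sigma_1,\dots,\sigma_n,q$ in rounds $0,\dots,n$. The *quitting plan* makes the calls $\sigma_1,\dots,\sigma_k,\mathrm{quit}$.

Put $\gamma_n=\beta^{n+1}\varepsilon^{n-1}$. Define prices backward by $\pi_n(0)=0$ and, for $q\in Q$,

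$$
\pi_k(q)=2\gamma_k,\qquad \pi_{n-1}(q)=\frac1y\sum_{q'\in Q}r(q,\sigma_n,q')\,\pi_n(q').
$$

Since $N\bar r\le y$, all prices are at most $2\gamma_k$. Expanding the recursion gives

$$
\pi_0(q)\le2\gamma_kN^kP_k/y^k\le\gamma_ky/2. \tag{2.2}
$$

Give plan $(n,q)$ the weight $2\pi_n(q)/(\gamma_ny)$ and the quitting plan the weight $1$. As $\gamma_k/\gamma_n\le2^{n-k}$, the total weight satisfies $W\le1+8N/y\le9N/y$. The inspector draws one plan, with probability proportional to its weight.

Fix a pure strategy of the holder. By (I), it determines tickets $i_0,\dots,i_k$ along the chosen word, and these do not depend on the plan. With the convention $r(0,\cdot,\cdot)=0$, plan $(n,q)$ gives

$$
\mathbb E[\beta^TG]=\tfrac12\gamma_n\big(r(i_{n-1},\sigma_n,q)-y\mathbf 1_{\{i_n=q\}}\big).
$$

The weighted sum of these terms over $q$ is $\pi_{n-1}(i_{n-1})-\pi_n(i_n)$. The quitting plan gives

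$$
\mathbb E[\beta^TG]=\gamma_k\big((1+y)\mathbf 1_{\{i_k\ne0\}}-y\big)\le\pi_k(i_k)-\gamma_ky .
$$

Under every plan, $\mathbb E[1-\beta^T]\le\lambda\,\mathbb ET\le3\lambda$. The prices telescope, and (2.2) yields

$$
W\,\mathbb EU\le3\lambda W+\pi_0(i_0)-\gamma_ky\le\frac{27N\lambda}{y}-\frac{\gamma_ky}2 .
$$

Since $(k+1)\lambda\le1/2$, we have $\gamma_k\ge\varepsilon^{k-1}/2$. The right side is therefore nonpositive. ∎

## 3 Two Games with a One-Stage Lag

We first specialize to $N=|\Sigma|=1$. For an integer $K\ge2$ and a rational $\rho\in(0,1]$, let $w_{K,\rho}$ be the value of the inspection module with $\varepsilon=K^{-2}$ and $r=\rho s$.

**Lemma 3.1.** *Let $k\ge1$, $(k+1)\lambda\le1/2$ and $\phi_k=(\rho s)^{k/(k+1)}$. Then*

$$
\tfrac12\min\{\phi_k,\ sK^k\}\ \le\ w_{K,\rho}\ \le\ 11\max\{\phi_k,\ sK^{k-1}\}. \tag{3.1}
$$

**Proof.** Here $\bar r=\rho s$ and $P_k=(\rho s)^k$. Apply Theorem 2.4(i) with $y=\min\{\phi_k,sK^k\}$. Apply Theorem 2.4(ii) with $y$ equal to the right side of (3.1); if this exceeds $1$, the upper bound is trivial. ∎

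### 3.1 Oscillating values

**Theorem 3.2.** *For every integer $M\ge2$ there is a labelled game with*

$$
\liminf_{\lambda\to0}v_\lambda\le\frac{22}M,\qquad\limsup_{\lambda\to0}v_\lambda\ge1-\frac{44}M .
$$

**Proof.** Let $K=M^2$ and apply Lemma 2.2 with

$$
w_1=M^{-1}w_{K,1},\qquad w_2=w_{K,1/K}.
$$

We use two sequences of discount factors, indexed by large integers $k$.

*Step 1.* Take $s=K^{-(k^2-1)}$. For $\rho=1$ we have $\phi_k=sK^{k-1}$, so (3.1) gives $w_1\le11sK^{k-1}/M$. For $\rho=1/K$ we have $\phi_{k-1}=sK^{k-1}$, so (3.1) with index $k-1$ gives $w_2\ge sK^{k-1}/2$. By (2.1),

$$
v_\lambda\le w_1/w_2\le22/M .
$$

*Step 2.* Take $s=K^{-k(k+1)}$. For $\rho=1$ we have $\phi_k=sK^k$, so $w_1\ge sK^k/(2M)$. For $\rho=1/K$ and large $k$,

$$
\phi_k=sK^{k-1}K^{1/(k+1)}\le2sK^{k-1},
$$

so $w_2\le22sK^{k-1}$. Since $\lambda=o(w_1)$, equation (2.1) gives

$$
1-v_\lambda\le\frac{w_2+2\lambda/\beta}{w_1}\le\frac{44}M+o(1).\qquad∎
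$$

### 3.2 An undecidable limit

Consider matrices $\mu(\sigma)\in\{-\infty,-1,0,1\}^{Q\times Q}$, indexed by $\sigma\in\Sigma$, and put

$$
F_k=\min_{\sigma_1,\dots,\sigma_k}\ \max_{q_0,\dots,q_k}\ \sum_{n=1}^k\mu(\sigma_n)(q_{n-1},q_n).
$$

We use the following result [6, Theorem 2]: *no algorithm decides, given three such matrices of a common size, whether $F_k\ge0$ for all $k\ge1$.* In the terminology of [6], this is the positivity problem for max-plus automata whose states are all initial and final.

**Theorem 3.3.** *From such matrices and a rational $\eta\in(0,1]$, one can effectively construct a labelled game with*

$$
\lim_{\lambda\to0}v_\lambda=\begin{cases}1/(1+\eta)&\text{if }F_k\ge0\text{ for all }k\ge1,\\0&\text{otherwise}.\end{cases}
$$

**Proof.** Write $s=2^{-L^2}$ with $L>0$. All estimates below are for large $L$, and logarithms are to base $2$.

*Step 1. The rewards.* For $j=1,\dots,4$, let $u_j=w_{K,1}$ with $K=2^{j^2}$. For $k=\lfloor L/j\rfloor$, both $\log(\phi_k/s)=L^2/(k+1)$ and $\log K^k=j^2k$ lie in $[jL-j^2,jL]$. Hence (3.1) gives

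$$
|\log(u_j/s)-jL|\le17. \tag{3.2}
$$

Let $w$ be the value of the inspection module with $\varepsilon=2^{-16}$ and the following rewards: $r(q,\sigma,q')=u_{2+e}$ if $\mu(\sigma)(q,q')=e$ is finite, and $r(q,\sigma,q')=0$ otherwise. By (3.2), we have $\bar r\le s2^{3L+17}$. Moreover, $P_k=0$ if $F_k=-\infty$, and otherwise

$$
\big|\log P_k+kL^2-(2k+F_k)L\big|\le17k. \tag{3.3}
$$

*Step 2. Suppose that $F_k\ge0$ for all $k$.* Take $k=\lceil L/2\rceil$ and $y=s2^{4L-30}$. Then $\bar r\le y\le1$ and $\varepsilon^ky^2\le\lambda$. Using (3.3) and $L\le2k\le L+2$, we find

$$
\log\frac{P_k}{Ny^{k+1}}\ge L^2-2kL-4L+13k-\log N\ge k-\log N\ge0 .
$$

Theorem 2.4(i) and (3.2) give $w\ge s2^{4L-31}\ge2^{-48}u_4$.

*Step 3. Suppose that some $F_k$ is negative.* Concatenating words shows that $(F_k)$ is subadditive. So there is $\theta>0$ with $F_k\le-\theta k$ for all large $k$. Choose $\zeta\in(3,4)$ and $\alpha\in(0,\zeta/8)$ such that

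$$
\alpha(\zeta-2+\theta)>1 .
$$

This is possible because the left side equals $1+\theta/2$ at $(\zeta,\alpha)=(4,1/2)$.

Take $k=\lfloor\alpha L\rfloor$ and $y=s2^{\zeta L}$. Then $N\bar r\le y\le1$ and $(k+1)\lambda\le1/2$. Since $16\alpha<2\zeta$, we also have $\varepsilon^{k-1}y^2\ge108N\lambda$. Finally, either $P_k=0$ or, by (3.3),

$$
\log\frac{y^{k+1}}{4N^kP_k}\ge\big(\alpha(\zeta-2+\theta)-1\big)L^2-O(L)\ge0 .
$$

Theorem 2.4(ii) and (3.2) give $w\le s2^{\zeta L}=o(u_4)$.

*Step 4. The game.* Apply Lemma 2.2 with

$$
w_1=\lambda+\beta\min(w,\,2^{-48}u_4),\qquad w_2=\eta\,2^{-48}u_4 .
$$

We have $\lambda=o(u_4)$. The ratio $w_1/w_2$ therefore tends to $1/\eta$ in the case of Step 2, and to $0$ in the case of Step 3. The claim follows from (2.1). Every module used has been constructed explicitly from the data. ∎

## 4 General Lags

### 4.1 Changing the information pattern

The next lemma uses three standard devices: contingent actions, jointly controlled lotteries [2], and one-time pads.

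**Lemma 4.1.** *Fix full lags with $d_2\ge1$, or state lags with $d_2\ge d_1+2$. There are integers $c\ge0$ and $e\ge1$ with the following property. From any game given by Lemma 2.2, with values $v_\lambda$, one can effectively construct a game with the fixed pattern, rational transitions and payoffs in $\{0,1\}$, whose values are*

$$
\tilde v_\lambda=\beta^cv_{\lambda'},\qquad 1-\lambda'=\beta^e .
$$

*For full lags, the transitions can be taken deterministic.*

**Proof.** *Step 1. Full lags.* Simulate stage $n$ of the labelled game by a block of $e=d_2$ stages, each with payoff $g(\omega_n)$. Only the actions at the first stage of a block matter. At that stage, the new state records the window

$$
H_n=(\omega_{n-d_1},a_{n-d_1},b_{n-d_1},\dots,\omega_n),
$$

truncated at stage $1$. Player 1 submits a map from windows to $A$, and Player 2 submits a map from labels to $B$. The simulated actions $a_n,b_n$ are the values of these maps at $H_n$ and at the label of $\omega_n$. Later states of the block also record $(a_n,b_n,\omega_{n+1})$ and the position in the block.

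At the start of block $n$, Player 1 knows the simulated history $h_{n-d_1}$, which together with $H_n$ determines $h_n$. Player 2 knows $h_{n-1}$ and $b_{n-1}$, and has observed nothing later. Each player can thus implement any behavior strategy of the labelled game. He draws the entries of his map independently, each according to what that strategy prescribes for the corresponding window or label. At the other stages he plays a fixed action.

Against such a strategy, the opponent's only additional observations are unused entries of earlier maps. These are conditionally independent noise, with laws determined by the simulated history that he knows. He could generate them himself in the labelled game. Both players therefore keep their guarantees, and summing the discount weights over each block gives $\tilde v_\lambda=v_{\lambda'}$.

*Step 2. Deterministic transitions.* Let $D$ be a common denominator of the transition probabilities. Add to each player's action a coordinate in $\mathbb Z/D\mathbb Z$, and let the sum of the two coordinates play the role of nature's draw.

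If one player chooses his coordinates independently and uniformly, the sums are independent and uniform, whatever the opponent does. The opponent learns each sum at the same time as the resulting state. Given that transition, the sum is independent noise. The values are unchanged.

*Step 3. State lags.* Start from the deterministic game with full lags $(0,1)$ given by Steps 1 and 2, and identify its action set $A$ with a cyclic group. Put $e=d_2-d_1-1\ge1$. Simulate stage $n$ at time

$$
t_n=d_1+2+(n-1)e .
$$

The payoff is $0$ before $t_1$, and $g(\omega_n)$ at times $t_n,\dots,t_{n+1}-1$. Actions at other times than the $t_n$ have no effect. An independent uniform key $\kappa_n\in A$ appears in the state at time $t_n-d_1$ and is stored until time $t_n$. Player 1's public action $a$ at time $t_n$ is interpreted as $a_n=a-\kappa_n$. This requires only finitely many states.

At time $t_n$, Player 1 knows $\kappa_1,\dots,\kappa_n$ and all past public actions. Since the simulated game is deterministic, he knows $h_n$. Player 2 sees the states up to time

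$$
t_n-d_2=t_{n-1}-d_1-1 .
$$

These contain $\kappa_1,\dots,\kappa_{n-2}$ but not $\kappa_{n-1}$. He therefore knows $h_{n-1}$, $b_{n-1}$ and $a_{n-1}+\kappa_{n-1}$.

Each player can implement any strategy of the simulated game. When Player 1 does so, choosing the $a_n$ without regard to the keys, the sum $a_{n-1}+\kappa_{n-1}$ is independent noise for Player 2. When Player 2 does so, the keys give Player 1 only private randomization. This proves the formula with $c=d_1+1$. ∎

### 4.2 The main theorems

**Theorem 4.2.** *For every singular pattern and every $\eta>0$, there is a finite game with that pattern, with rational transitions and payoffs in $\{0,1\}$, such that*

$$
\liminf_{\lambda\to0}v_\lambda\le\eta,\quad\limsup_{\lambda\to0}v_\lambda\ge1-\eta,\quad\liminf_{n\to\infty}v_n\le\eta,\quad\limsup_{n\to\infty}v_n\ge1-\eta .
$$

*For $\eta<1/2$, this game has no limit value and no uniform value. For full lags, its transitions can be taken deterministic.*

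**Proof.** After exchanging the players and replacing $g$ by $1-g$ if necessary, Lemma 4.1 applies. Together with Theorem 3.2, for $M$ large, it gives the two discounted bounds with $\eta/4$ in place of $\eta$.

Let $\lambda\le1/2$ and $n=\lceil1/\lambda\rceil$. For $t\le n$,

$$
\lambda\beta^{t-1}\ge\lambda(1-\lambda)^{1/\lambda}\ge\frac1{4n}.
$$

Both $g_t$ and $1-g_t$ are nonnegative, so $v_n\le4v_\lambda$ and $1-v_n\le4(1-v_\lambda)$. This gives the finite-horizon bounds. A uniform value would force $v_n$ to converge. ∎

**Theorem 4.3.** *Fix a singular pattern and $\delta<1/2$. There is no algorithm which, on every finite game with that pattern, rational data and convergent discounted values, halts and outputs a rational number within $\delta$ of $\lim_{\lambda\to0}v_\lambda$.*

**Proof.** Exchanging the players if necessary, we may assume that Lemma 4.1 applies. Choose a rational $\eta\in(0,1]$ with $1/(1+\eta)>2\delta$. Theorem 3.3 and Lemma 4.1 effectively produce a game whose limit is $1/(1+\eta)$ or $0$, according to whether all the $F_k$ are nonnegative. An approximation within $\delta$ would distinguish the two cases, contradicting [6, Theorem 2]. ∎

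**Remark 4.4.** For full lags $(0,1)$, Step 1 of Lemma 4.1 does not enlarge the state space. If random transitions are allowed and the traps with equal payoffs are merged, the game of Theorem 4.2 has $15$ states: the starting state, five states held by Player 1, and nine held by Player 2. Only its transition probabilities depend on $\eta$.

## Appendix A

We show that the nonsingular patterns always have a limit value. For lags $(0,0)$ this is [3]. The other cases follow from the standard reduction for one-step delayed sharing (see [15]), which we include to complete the classification.

Consider state lags with $d=d_2\ge1$ and $d_1\in\{d-1,d\}$; the opposite order is symmetric. At stage $t$ both players know all past actions and $\omega_1,\dots,\omega_{t-d}$. Let $z_t$ consist of $\omega_{t-d}$ and the action pairs of stages $t-d,\dots,t-1$, truncated at stage $1$.

All past actions were chosen using only the states up to $\omega_{t-d}$. Hence, given the common information and the players' private randomization, $\omega_{t-d+1},\dots,\omega_t$ form the Markov chain started at $\omega_{t-d}$ and driven by the recorded actions.

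Regard Player 1's decision as a map from states to actions, applied to $\omega_{t-d_1}$. The expected stage payoff and the law of $z_{t+1}$ then depend only on $z_t$, this map and $b_t$. These data define an ordinary finite stochastic game. Its optimal stationary and Markov strategies use only $z_t$ and $t$, so they are available in the original game and give the same guarantees there. The two games have the same $v_\lambda$ and $v_n$, and [3] applies.
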